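# A short proof of Perrin's conditions on limits of rank two bundles on a threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrin found four necessary conditions for a rank two sheaf on a smooth threefold to be a reduced limit of vector bundles. We prove all four from one long exact sequence, one commutative diagram, and a dimension count in a two-dimensional vector space. The proof also shows that the curve in his theorem is a local complete intersection and that its theta-characteristic is a line bundle. As a complement, we prove his converse for plane curves by writing down a monad.

## 1. Known results and what is new

The main result of Perrin [P] consists of his Théorèmes 0.1–0.4, collected in Theorem 1 below. He illustrates it with a family of sheaves on $\mathbb P^3$ for which the conditions are also sufficient (Théorème 0.6). Numbering and comparisons refer to the arXiv text.

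Perrin's proof is the only one I know. It bounds the projective dimension of the family, splices a resolution with its dual, and decomposes Ext sheaves on the total space by a mapping cone. It then compares several hyper-Tor, hyper-Ext and base change spectral sequences [P, §1.2 and §2].

The closest later work is by Chen [C, §2], who proves a length identity for isolated point singularities without assuming reducedness. Steps 1 and 2 below use the same standard reflexivity argument and long exact sequence as Chen. The self-duality of the family is also Perrin's starting point.

The new steps are the following.

* **One factorization gives both vanishing theorems, 0.3 and 0.4** (Step 3). We push a four-term sequence forward from the total space to the threefold and use naturality of connecting maps. This removes the mapping cone, the spectral sequences and their comparison.
* **Evaluating at a residue field gives Théorème 0.1 in a stronger form** (Step 4). The sheaf in question is a line bundle on a local complete intersection curve. The symmetry, which [P] asserts without a separate argument, is then automatic.

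The proof of Theorem 1 uses only textbook homological algebra and works in every characteristic. It needs no stability or hypothesis on $c_2,c_3$.

## 2. Statement

Let $X$ be a smooth projective threefold over an algebraically closed field $k$, and write $\mathcal O=\mathcal O_X$. Let $A$ be a discrete valuation ring containing its residue field $k$, with uniformizer $\pi$. Put $Y=X\times_k\operatorname{Spec}A$.

Let $E$ be a torsion-free sheaf of rank two on $X$ with $c_1=0$, meaning $\det E\cong\mathcal O$. It is a **reduced limit** of vector bundles if it is the special fibre of an $A$-flat coherent sheaf $\mathcal E$ on $Y$ whose generic fibre is locally free and which satisfies
$$\pi\cdot\mathcal Ext^q_Y(\mathcal E,\mathcal O_Y)=0\qquad\text{for all }q>0 .$$

Let $E''$ be the double dual of $E$. Define $Q$, supported in dimension at most one, by
$$0\to E\xrightarrow{\,j\,}E''\xrightarrow{\,p\,}Q\to0. \tag{1}$$
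Let $C$ be the subscheme defined by the zeroth Fitting ideal of $Q$, and put $N=\mathcal Ext^1(E,\mathcal O)$. By the Auslander–Buchsbaum formula, $E$ and $E''$ have projective dimension at most $2$ and $1$ respectively. Hence
$$\mathcal Ext^3(E,\mathcal O)=0,\qquad \mathcal Ext^2(E,\mathcal O)\cong\mathcal Ext^3(Q,\mathcal O). \tag{2}$$

**The map $\psi$.** The wedge product identifies $E''$ with $E^\vee$, because both are reflexive and it does so outside codimension two. Choose a presentation $0\to K\to L\to E\to0$ with $L$ locally free. Dualizing gives
$$0\to E''\to L^\vee\to K^\vee\to N\to0. \tag{3}$$
For any $\mathcal O$-module $F$, the two connecting maps of (3) compose to
$$\psi:\mathcal Hom(E'',F)\to\mathcal Ext^2(N,F).$$
This is the usual description, up to sign, of the differential $d_2$ by which Perrin defines $\psi$.

**Pure dimension one.** Following [P, Définition 1.4], the singular locus of $E$ has *pure dimension one* if $\mathcal Ext^q(E,\mathcal O)=0$ for $q>1$ and $\mathcal Ext^q(N,\mathcal O)=0$ for $q\ne2$.

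In that case $E$ and $N$ have projective dimension at most $1$ and $2$. So $K$ is locally free, and then so is $E''$. Thus (3) is a locally free resolution of $N$, and **$\psi$ is surjective**. Moreover, (1) gives $N\cong\mathcal Ext^2(Q,\mathcal O)$ and an exact sequence
$$0\to\frac{\mathcal Hom(E'',F)}{\mathcal Hom(Q,F)}\xrightarrow{\,j^*\,}\mathcal Hom(E,F)\to\mathcal Ext^1(Q,F)\to0. \tag{4}$$

**Theorem 1.** *Let $E$ be a reduced limit of vector bundles, and let $F$ be any $\mathcal O$-module.*

**(a)** [P, 0.2] *There is an exact sequence*
$$0\to Q\xrightarrow{\,i\,}\mathcal Ext^1(E,\mathcal O)\to\mathcal Ext^3(Q,\mathcal O)\to0 .$$

**(b)** [P, 0.3] *The map $\Phi=i^*\circ\psi:\mathcal Hom(E'',F)\to\mathcal Ext^2(Q,F)$ vanishes on $\mathcal Hom(Q,F)$.*

*Suppose in addition that the singular locus of $E$ has pure dimension one.*

**(c)** [P, 0.4] *The pushout of (4) along $\Phi$ is a split extension of $\mathcal O_C$-modules. That is, its class*
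$$\xi_F\in\operatorname{Ext}^1_{\mathcal O_C}\big(\mathcal Ext^1(Q,F),\mathcal Ext^2(Q,F)\big)$$
*is zero.*

**(d)** [P, 0.1, strengthened] *The curve $C$ is a local complete intersection, $Q$ is a line bundle on $C$, and*
$$i:Q\to\mathcal Ext^2(Q,\mathcal O)=\mathcal Hom_C(Q,\omega_C\otimes\omega_X^{-1})$$
*is a symmetric isomorphism. If $S$ is a square root of $\omega_X|_C$, then $Q\otimes S$ is a theta-characteristic on $C$.*

## 3. Proof of Theorem 1

Since $Y$ is regular, $\mathcal D=(\Lambda^2\mathcal E)^{\vee\vee}$ is a line bundle. Its restriction to $X$ is $\det E=\mathcal O$. For a sheaf $\mathcal G$ on $Y$, write $\mathcal G^*=\mathcal Hom_Y(\mathcal G,\mathcal D)$. Let $r:\mathcal E\to E$ be reduction modulo $\pi$.

### Step 1. The family is self-dual

The wedge product gives a map $\mathcal E\to\mathcal E^*$, which is an isomorphism wherever $\mathcal E$ is locally free. This includes the generic fibre and, by flatness, the generic point of $X$. So the map is injective, and its cokernel $Z$ is killed by a power of $\pi$.

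By the snake lemma, $\ker(\pi:Z\to Z)$ is the kernel of $E\to\mathcal E^*/\pi\mathcal E^*$. This is a torsion subsheaf of $E$, hence zero. Therefore $Z=0$ and $\mathcal E=\mathcal E^*$.

### Step 2. Proof of (a)

Put $T^q=\mathcal Ext^q_Y(\mathcal E,\mathcal D)$. By flatness, a locally free resolution of $\mathcal E$ restricts to one of $E$, so $\mathcal Ext^q_Y(\mathcal E,\mathcal O)=\mathcal Ext^q_X(E,\mathcal O)$.

Apply $\mathcal Hom_Y(\mathcal E,-)$ to $0\to\mathcal D\xrightarrow{\pi}\mathcal D\to\mathcal O\to0$. Since $\pi$ kills $T^q$ for $q>0$, the long exact sequence breaks into
$$\mathcal E\xrightarrow{\,jr\,}E''\to T^1\to0,\qquad 0\to T^q\to\mathcal Ext^q(E,\mathcal O)\to T^{q+1}\to0\quad(q\ge1).$$
The first sequence gives $T^1=Q$. By (2), the case $q=3$ gives $T^3=0$, and then $q=2$ gives $T^2=\mathcal Ext^3(Q,\mathcal O)$. The case $q=1$ is now (a). As in [P], $i$ is the restriction map $T^1\to N$.

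### Step 3. Proof of (b) and (c)

Choose $0\to\mathcal K\to\mathcal L\to\mathcal E\to0$ on $Y$ with $\mathcal L$ locally free. By flatness it restricts to a presentation of $E$, which we use in (3). Dualizing and restricting gives a commutative diagram with exact rows:
$$
\begin{array}{ccccccccccc}
0&\to&\mathcal E&\to&\mathcal L^*&\to&\mathcal K^*&\to&Q&\to&0\\
&&\downarrow{\scriptstyle jr}&&\downarrow&&\downarrow&&\downarrow{\scriptstyle i}\\
0&\to&E''&\to&L^\vee&\to&K^\vee&\to&N&\to&0.
\end{array}
$$

Regard it as a diagram of $\mathcal O_X$-modules by pushing forward along the projection $Y\to X$. The projection is affine, so the rows stay exact. It is the identity on the special fibre, so $Q$ and the bottom row are unchanged. The other three terms are no longer coherent, but connecting maps exist for all $\mathcal O_X$-modules.

Let $\delta:\mathcal Hom_X(\mathcal E,F)\to\mathcal Ext^2_X(Q,F)$ be the composite of the two connecting maps of the top row. Naturality of connecting maps gives
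$$\boxed{\ \Phi=i^*\circ\psi=(\delta\circ r^*)\circ j^*.\ }$$
Thus $\Phi$ factors through $j^*:\mathcal Hom(E'',F)\to\mathcal Hom(E,F)$.

Since $j^*$ kills $\mathcal Hom(Q,F)$, this proves (b).

It also says that the map along which we push out (4) extends to the middle term of (4). So the pushout splits. It is then the direct sum of two $\mathcal O_C$-modules, and the splitting is $\mathcal O_C$-linear. This proves (c).

### Step 4. Proof of (d)

By (2) and the purity hypothesis, $\mathcal Ext^3(Q,\mathcal O)=0$. So $i:Q\to N=\mathcal Ext^2(Q,\mathcal O)$ is an isomorphism by (a). Since $\psi$ is surjective, so is $\Phi$.

Let $x$ be a closed point of $C$ and put $R=\mathcal O_{X,x}$. The module $Q_x\cong N_x$ has projective dimension exactly two, because $\operatorname{Ext}^2_R(Q_x,R)\cong Q_x\neq0$. Write its minimal free resolution as
$$0\to R^{b_2}\to R^{b_1}\to R^{b_0}\to Q_x\to0,\qquad b_0,b_2\ge1 .$$
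Then $\operatorname{Ext}^q_R(Q_x,k)=k^{b_q}$. For $F=k(x)$, part (b) says that the composite
$$k^{b_0}\hookrightarrow k^2\overset{\Phi}{\twoheadrightarrow}k^{b_2}$$
is zero. Hence $b_0=b_2=1$, and $b_1=2$ because $Q$ has rank zero.

So $Q_x\cong R/(f,g)$, with Fitting ideal $(f,g)$. As $C$ has codimension at least two, it is a local complete intersection curve, and $Q$ is a line bundle on it.

Since $Q$ is locally isomorphic to $\mathcal O_C$, the natural map
$$\mathcal Ext^2(Q,\mathcal O)\to\mathcal Hom_C\big(Q,\mathcal Ext^2(\mathcal O_C,\mathcal O)\big)=\mathcal Hom_C(Q,\omega_C\otimes\omega_X^{-1})$$
is an isomorphism. Thus $i$ is a perfect pairing $Q\otimes Q\to\omega_C\otimes\omega_X^{-1}$. It is symmetric, as is every bilinear pairing on a line bundle. Twisting by $S$ gives $(Q\otimes S)^{\otimes2}\cong\omega_C$. ∎

## 4. Complement: the converse for plane curves

Theorem 1 is now proved. This section treats Perrin's example. He constructs the deformation on a blow-up of $\mathbb P^3$, using the Ellingsrud–Strømme correspondence [ES]. We write it directly on $\mathbb P^3$. The shape of the matrices is suggested by Barth's normal form for instanton monads [Ba].

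Let $C$ be a curve of degree $n$ in the plane $H=\{t=0\}\subset\mathbb P^3$, and let $\theta$ be a line bundle on $C$ with $\theta^{\otimes2}\cong\omega_C$. Put $Q=\theta(2)$. Let $p=(s_1,s_2):\mathcal O^2\to Q$ be a surjection, with kernel $E$. These sheaves $E$ form Perrin's family $\mathbf V$. Duality gives an isomorphism $i:Q\to\mathcal Ext^2(Q,\mathcal O)=N$, unique up to a scalar.

Computing with the resolution (3) gives
$$\mathcal Ext^2(N,F)=\operatorname{coker}(L\otimes F\to E''\otimes F)=Q\otimes F,\qquad \psi(f_1,f_2)=\pm(s_1\otimes f_2-s_2\otimes f_1).$$
For $F=Q$ this kills $p$, which generates $\mathcal Hom(Q,Q)$. So $\xi_Q$ is defined for every $E\in\mathbf V$.

**Theorem 2.** *Every $E\in\mathbf V$ is Gieseker stable. It is a reduced limit of vector bundles if and only if $\xi_Q=0$.*

*Proof.* **Stability.** No nonzero combination of $s_1,s_2$ vanishes on a component of $C_{\rm red}$, since a second one would then trivialize the ample bundle $Q$ there. So a rank one subsheaf of $E\subset\mathcal O^2$ either has negative degree or lies in a copy of $\mathcal I_C$. For $m\gg0$,
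$$\tfrac12\chi(E(m))-\chi(\mathcal I_C(m))=\tfrac12nm+\text{const}>0 .$$

**A matrix equation.** Necessity of $\xi_Q=0$ is Theorem 1(c). Conversely, suppose $\xi_Q=0$. Then $\psi$ extends to a map $\mathcal Hom(E,Q)\to Q^{\otimes2}$. Locally $E\cong\mathcal O\oplus\mathcal I_C$, so $E|_C$ is locally free. The extension is therefore a section $\tilde s\in H^0(E\otimes Q)$, which up to sign lifts
$$s=(-s_2,s_1)\in H^0(\mathcal O^2\otimes Q).$$

The module $\bigoplus_m H^0(Q(m))$ has depth two over the coordinate ring of $H$. So on $H$ there is a resolution
$$0\to G_1\xrightarrow{M}G_0\to Q\to0$$
by sums of line bundles. Its dual, twisted by $\mathcal O_H(1)$, resolves $\mathcal Ext^1_H(Q,\mathcal O_H(1))\cong Q$. Line bundles on $H$ have no $H^1$, so for any sum of line bundles $G$,
$$H^0(G\otimes Q)=\operatorname{Hom}(G_1(-1),G)\big/\operatorname{Hom}(G_0(-1),G)\,M. \tag{5}$$

Lift $p$ to $w:\mathcal O_H^2\to G_0$. Since $pj=0$, we have $wj=-Mg$ for some $g:E|_H\to G_1$. Using (5), represent $s$ by $v:G_1(-1)\to\mathcal O_H^2$, and $g\tilde s$ by $B_1:G_1(-1)\to G_1$. Then $MB_1+wv$ represents zero, so
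$$MB_1+wv=B_0M \tag{6}$$
for some $B_0:G_0(-1)\to G_0$. Because $s_1,s_2$ generate $Q$, the map $\binom Mv$ is injective on every fibre over $H$.

**The deformation.** Regard these matrices as matrices of forms on $\mathbb P^3$ that do not involve $t$. Over $A=k[\pi]_{(\pi)}$, consider
$$G_1(-1)\xrightarrow{\ \alpha\ }G_1\oplus G_0(-1)\oplus\mathcal O^2\xrightarrow{\ \beta\ }G_0,$$
$$\alpha=\begin{pmatrix}t+\pi B_1\\-M\\ \pi v\end{pmatrix},\qquad\beta=\begin{pmatrix}M&t+\pi B_0&w\end{pmatrix}.$$
By (6), $\beta\alpha=0$.

At $\pi=0$, omitting $\mathcal O^2$ leaves a resolution of $Q$ on $\mathbb P^3$. So at $\pi=0$ the sheaf map $\alpha$ is injective, $\beta$ is surjective, and the middle cohomology is $\ker p=E$. It follows that $\ker\beta$ is locally free and that $\mathcal E=\ker\beta/\operatorname{im}\alpha$ is $A$-flat with special fibre $E$.

Let $\alpha'$ be $\alpha$ with $\pi v$ replaced by $v$. It is fibrewise injective at $\pi=0$, hence everywhere by properness, so locally it has a left inverse. Since
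$$\operatorname{diag}(\pi,\pi,1)\,\alpha=\pi\alpha',$$
multiplication by $\pi$ on $G_1(-1)$ factors locally through $\alpha$. The resolution $0\to G_1(-1)\to\ker\beta\to\mathcal E\to0$ now shows that $\pi$ kills $\mathcal Ext^1(\mathcal E,\mathcal O_Y)$, that the higher Ext sheaves vanish, and that the generic fibre is locally free. ∎

**Remark (the other assertions of Théorème 0.6).** These concern the parameter space $\mathbf V_0=\{\xi_Q=0\}$ and rely on outside results. Take $k=\mathbb C$ and $n\ge2$.

We have $\mathcal Ext^1(Q,Q)=\mathcal O_C(1)\oplus\mathcal O_C(n)$ and $Q^{\otimes2}=\mathcal O_C(n+1)$. So $\xi_Q$ lies in $H^1(\mathcal O_C(1))$, which has constant dimension $d=(n-2)(n-3)/2$. Hence $\mathbf V_0$ is closed in $\mathbf V$ and locally defined by $d$ equations.

Let $\mathbf V^\circ$ be the open set where $C$ is smooth and $H^0(\theta)=0$. It is nonempty, since the cokernel of a general symmetric matrix of linear forms gives such a $\theta$ [Be, §4]. Counting planes, curves and pencils gives
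$$\dim\mathbf V^\circ=3+\tfrac12n(n+3)+(4n-4)=8n-4+d.$$
On $\mathbf V^\circ$ we have $H^1(E(-2))=0$, so by Theorem 2 the points of $\mathbf V_0\cap\mathbf V^\circ$ are limits of instanton bundles. The instanton moduli space has dimension $8n-3$ [JV]. Therefore $\mathbf V_0\neq\mathbf V$ exactly when $n\ge4$, and the closure of each component of $\mathbf V_0\cap\mathbf V^\circ$ is a component of the instanton boundary.

For $n\le5$, Perrin takes from Han [H] the fact that the even part of $\mathbf V_0$ is irreducible and dominates the space of even theta-characteristics. I do not reprove that fact. Neither Theorem 1 nor Theorem 2 uses it.
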